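\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ue}{u^{\varepsilon}}
\newcommand{\Fe}{F^{\varepsilon}}
\newcommand{\U}{\mathcal U_{\varepsilon}}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\per}{\mathrm{per}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\begin{document}
\title{A short proof of the homogenization theorem\\ for nonlinear scalar conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Dalibard's theorem on the equation
$\p_t\ue+\dv_x[A(x/\e,\ue)]=0$: for well-prepared data, the entropy solutions
converge strongly, in the two-scale sense, to the unique solution of a kinetic
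limit problem. The only a priori estimate we use is the maximum principle. All
the conditions of the limit problem, including strong continuity at $t=0$, are
obtained from weak limits.
\end{abstract}

\section{Introduction}

We consider, for small $\e>0$, the entropy solution $\ue$ of
\begin{equation}\label{eq:scl}
\p_t\ue+\dv_x\Big[A\Big(\frac x\e,\ue\Big)\Big]=0
\quad\text{in }Q:=[0,\infty)\times\R^N,\qquad
\ue(0,x)=u_0\Big(x,\frac x\e\Big).
\end{equation}
The flux $A=A(y,\xi)$ belongs to $W^{2,\infty}_\loc(\R^{N+1})^N$. All functions
of $y$ are periodic with cell $Y=\prod_i[0,T_i)$, which we identify with a torus,
and integrals over $Y$ are averages.

For fluxes with a special structure, the limit $\e\to0$ was studied by E \cite{E}
and by E and Serre \cite{ES}; see \cite{JT} for linear equations, and
\cite{AF,FKM} for almost periodic and stochastic versions. General periodic
fluxes were treated by Dalibard \cite{D}, who identified the limit through a
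kinetic problem involving both $x$ and $y$. We reprove her main result, namely
Theorems 1 and 2 of \cite{D}. We know of no other proof in this generality.

Most of the original proof goes into showing that the weak limit solves the limit
problem. It relies on two estimates which are uniform in $\e$. The first bounds
the rescaled entropy defect measures, so that they have a two-scale limit. The
second is a modulus of continuity for $\ue$ at $t=0$, obtained from a triple
regularization of the data and Gronwall's lemma. Strong convergence of commutators
is also needed twice. We dispense with all of this, thanks to three observations.
\begin{itemize}
\item The measure in the cell equation is given by a formula in terms of the weak
limit. Only its sign has to be checked.
\item The commutator is only paired with a fixed integrable function. A Lipschitz
bound is therefore enough.
\item A well-prepared datum provides test functions for the limit problem. Hence
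continuity at $t=0$ follows from the limit inequality itself, if the initial term
is kept in it.
\end{itemize}
We first recall the limit problem, and then state the results.

\subsection{The limit problem}

We write $z=(y,\xi)$ and
\[
b=\p_\xi A,\qquad c=-\dv_yA,\qquad a=(b,c),\qquad
D=\p_t+b(z)\cdot\nabla_x,\qquad \chi(v)=\mathbf 1_{\xi<v}.
\]
The field $a$ is locally Lipschitz and $\dv_za=0$. Note that
$\int|\chi(v)-\chi(w)|\,d\xi=|v-w|$. Measures are Radon measures, and an integral
written without differentials is taken in all the variables.

Let $\G$ be the cone of functions $\psi\in L^\infty_\loc(Y\times\R)$ which are
nondecreasing in $\xi$, equal to a constant $\alpha_-$ for $\xi$ near $-\infty$,
and such that
\[
\dv_z(a\psi)=-\p_\xi\mu\quad\text{for some compactly supported measure }\mu\ge0
\text{ on }Y\times\R.
\]
It contains all constants. A \emph{cell solution} is an entropy solution
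$v\in L^\infty(Y)$ of $\dv_y[A(y,v)]=0$. An equivalent condition is
$-\chi(v)\in\G$. Indeed, the only candidate for $\mu$ is
$c\chi(v)-\dv_y[\chi(v)(A(y,v)-A(y,\xi))]$; its vanishing near $\xi=-\infty$ is
the equation, and its sign is Kruzhkov's inequality.

Given $u_0\in L^\infty(\R^N\times Y)$, we set $f_0=\chi(u_0)$. We call $u_0$
\emph{well prepared} if $\dv_z(af_0)=\p_\xi m_0$ for a measure $m_0\ge0$ on
$\R^N\times Y\times\R$ whose support is bounded in $\xi$. Finally, for
$f\in L^\infty(Q\times Y\times\R)$ and $\theta\in\mathcal C_c^\infty(Q)$, we put
\[
\M_\theta(z)=-\int_Qf\,D\theta\,dt\,dx-\int_{\R^N}f_0\,\theta(0,x)\,dx .
\]

\begin{defi}\label{def}
The function $f$ is a generalized kinetic solution of the limit problem (for
short, a solution) with datum $u_0$ if, for some $M>0$:
\begin{enumerate}
\item[(i)] $0\le f\le1$, $\p_\xi f\le0$, $f=1$ for $\xi<-M$, and $f=0$ for $\xi>M$;
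\item[(ii)] $\dv_z(af)=\p_\xi m$ for a measure $m\ge0$ supported in $\{|\xi|\le M\}$;
\item[(iii)] $\frac1\tau\int_0^\tau\|f(s)-f_0\|_{L^1(B_R\times Y\times\R)}\,ds\to0$
as $\tau\to0$, for every $R>0$;
\item[(iv)] for every nonnegative $\theta\in\mathcal C_c^\infty((0,\infty)\times\R^N)$,
\begin{equation}\label{in:M}
\int\M_\theta\,\psi\,dz\le0\qquad\forall\psi\in\G .
\end{equation}
\end{enumerate}
\end{defi}

\begin{rem}
This is Definition 1 of \cite{D} in shorter notation. There, (iii) is written with
the $L^2$ norm, which is equivalent by (i). Condition (iv) is written for the
convolutions $\M*_{t,x}\varphi$ of the distribution $\M=Df$; their value at
$(t,x)$ is $\M_\theta$, with $\theta=\varphi(t-\cdot,x-\cdot)$. By (i) and (iii),
$\M_\theta$ vanishes for $|\xi|>M$, so the support and continuity properties
required of $\M$ in \cite{D} are automatic. The solution constructed below
satisfies \eqref{in:M} for all nonnegative $\theta\in\mathcal C_c^\infty(Q)$, so
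no convention on the support of $\varphi$ is needed.
\end{rem}

The hypothesis of \cite{D} on the datum is
\begin{equation}\label{H}
u_0\in L^1_\loc(\R^N;\mathcal C_\per(Y))\text{ is well prepared, and }
u_1\le u_0\le u_2\text{ a.e.\ for two cell solutions }u_1,u_2.
\end{equation}

\begin{thm}\label{thm:limit}
The limit problem has the following properties.
\begin{enumerate}
\item Existence: if \eqref{H} holds, there is a solution with datum $u_0$.
\item Rigidity: any solution, with any datum in $L^\infty(\R^N\times Y)$, has the
form $\chi(u)$, where $u$ is bounded and belongs to
$\mathcal C([0,\infty);L^1_\loc(\R^N\times Y))$.
\item Contraction and uniqueness: let $\chi(u),\chi(v)$ be solutions with data
$u_0,v_0\in L^\infty(\R^N\times Y)$ and a common constant $M$, and let
$L=\sup_{|\xi|\le M}|b|$. Then for all $t\ge0$ and $R>0$,
\begin{equation}\label{in:contr}
\|u(t)-v(t)\|_{L^1(B_R\times Y)}\le\|u_0-v_0\|_{L^1(B_{R+Lt}\times Y)}.
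\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
Integrating \eqref{in:contr} against $e^{-R}dR$ gives
$\int e^{-|x|}|u(t)-v(t)|\le e^{Lt}\int e^{-|x|}|u_0-v_0|$, which is the weighted
estimate of \cite[\S3.2]{D}. In particular, for all $R,R'>0$,
\[
\|\chi(u(t))-\chi(v(t))\|_{L^1(B_R\times Y\times\R)}\le
e^{Lt+R}\Big(\|u_0-v_0\|_{L^1(B_{R'}\times Y)}+2M\int_{|x|>R'}e^{-|x|}\,dx\Big).
\]
In \cite[Theorem 1]{D} the last term is written $e^{-R'}$. It has to be read as
the tail above: the literal form fails for $A=0$,
$u_0-v_0=\lambda\mathbf 1_{|x|>1}$, $R'=1$, $R=2$, when $\lambda$ is large and $t$
is small.
\end{rem}

\subsection{The convergence theorem}

\begin{thm}\label{thm:cv}
Assume \eqref{H}, and let $\chi(u)$ be the solution with datum $u_0$. Then
$\chi(\ue)$ two-scale converges to $\chi(u)$ in the sense of \cite{N,A}: for all
$\Phi\in L^1(Q\times\R;\mathcal C_\per(Y))$,
\begin{equation}\label{cv:2s}
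\lim_{\e\to0}\int\chi(\ue)\,\Phi\Big(t,x,\frac x\e,\xi\Big)=\int\chi(u)\,\Phi .
\end{equation}
Moreover, let $\varphi^\delta=\delta^{-N}\varphi(\cdot/\delta)$, where
$\varphi\in\mathcal C_c^\infty(\R^N)$ and $\int\varphi=1$. For every compact
$K\subset Q$,
\begin{equation}\label{cv:strong}
\lim_{\delta\to0}\lim_{\e\to0}
\Big\|\ue-(u*_x\varphi^\delta)\Big(t,x,\frac x\e\Big)\Big\|_{L^1(K)}=0 .
\end{equation}
\end{thm}

We quote only one result on conservation laws, which is also the starting point of
\cite{D}. By Kruzhkov's theory \cite{K}, if the initial value in \eqref{eq:scl}
lies between two bounded stationary entropy solutions, then there is a unique
bounded entropy solution, and it stays between them.

Several ideas are borrowed. The overall scheme, a weak limit followed by a
uniqueness theorem, is that of \cite{D}, and goes back to \cite{DP,LPT,P}. The
computation in \S\ref{ss:comp} is a one-sided form of the one in \cite[\S3]{D}.
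Monotone test functions replace the defect measure in the variational formulations
of Panov and Brenier; see \cite{B,Pe}. The change of variables in \S\ref{ss:unf}
is periodic unfolding \cite{ADH,CDG}. The bound in \S\ref{ss:M} is the easy half
of the commutator lemma of \cite{F,DL}. For a single conservation law, it is
classical to recover the initial trace from the weak formulation
\cite[Chapter 4]{P}; \S\ref{ss:trace} shows how to do so for the limit problem.

In Section \ref{s:limit} we pass to the limit in \eqref{eq:scl} and obtain
existence. Section \ref{s:uniq} completes the proof of both theorems. Section
\ref{s:rem}, which is not used elsewhere, shows that $u_1$ and $u_2$ always exist
for bounded well-prepared data.

\section{Weak limits of the sequence $\ue$}\label{s:limit}

In this section we assume \eqref{H}. We construct a weak limit $f$, and check
conditions (i), (ii), (iv) and (iii), in that order.

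\subsection{Unfolding the entropy inequality}\label{ss:unf}

For $y\in Y$ and $x\in\e(k+Y)$, with $k$ in the lattice of periods, set
$x_\e=\e(k+y)$. Thus $|x_\e-x|\le C\e$. If $\Phi$ depends on $x$, and possibly on
$t,y,\xi$, let $\U\Phi$ be the function obtained by substituting $x_\e$ for $x$. A
change of variables in each cell gives
\begin{equation}\label{eq:unf}
\int_{\R^N}\Phi\Big(x,\frac x\e\Big)dx=\int_{\R^N\times Y}\U\Phi\,dx\,dy .
\end{equation}
Moreover, $\U\Phi\to\Phi$ in $L^1$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\Phi$ is bounded, has bounded support, and is continuous in $x$;
\item[(b)] $\Phi$ is integrable with values in $\mathcal C_\per(Y)$.
\end{enumerate}
Case (a) is dominated convergence. Case (b) follows by density of continuous
compactly supported functions, since $\|\U\Phi\|_{L^1}\le\int\sup_y|\Phi|$ by
\eqref{eq:unf}. In particular $\U u_0\to u_0$, and hence $\U f_0\to f_0$, in
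$L^1_\loc$.

By continuity in $y$, for a.e.\ $x$ the inequalities $u_1\le u_0(x,\cdot)\le u_2$
hold at all common Lebesgue points of $u_1$ and $u_2$. So $\ue(0)$ lies a.e.\
between the stationary solutions $u_i(x/\e)$, and
\[
|\ue|\le M:=\max(\|u_1\|_\infty,\|u_2\|_\infty).
\]
Any sequence $\e\to0$ has a subsequence along which
\[
\Fe:=\chi(\U\ue)\rightharpoonup f\quad\text{weakly-$*$ in }L^\infty(Q\times Y\times\R).
\]
We work along this subsequence. Property (i) passes from $\Fe$ to $f$.

Being an entropy solution, $\ue$ is a weak solution of \eqref{eq:scl}, and for all
$\xi\in\R$ and $0\le\phi\in\mathcal C_c^\infty(Q)$,
\begin{multline*}
\int_{\{\ue>\xi\}}\Big\{(\ue-\xi)\p_t\phi
+\Big[A\Big(\frac x\e,\ue\Big)-A\Big(\frac x\e,\xi\Big)\Big]\cdot\nabla_x\phi
+\frac1\e c\Big(\frac x\e,\xi\Big)\phi\Big\}\,dt\,dx\\
+\int(\ue(0,x)-\xi)^+\phi(0,x)\,dx\ge0 .
\end{multline*}
Call a smooth function $\Psi(t,x,y,\xi)$ a \emph{monotone test function} if
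$\p_\xi\Psi\ge0$, and if $\Psi$ vanishes for $\xi$ near $-\infty$ and for $(t,x)$
outside a compact subset of $Q$. Take $\phi=\p_\xi\Psi(t,x,x/\e,\xi)$ and
integrate in $\xi$, by parts in every term except the one containing $c$. By
\eqref{eq:unf}, the result is
\begin{equation}\label{in:E}
\int\Fe\;\U\Big[D\Psi+\frac1\e\,a\cdot\nabla_z\Psi\Big]
+\int\U\big[f_0\,\Psi|_{t=0}\big]\ge0 .
\end{equation}
The integrands have bounded support, because $\Fe$ and $f_0$ vanish for $\xi>M$.

\subsection{The cell equation}\label{ss:cell}

Multiply \eqref{in:E} by $\e$ and let $\e\to0$. For every monotone test function,
\begin{equation}\label{in:cell}
\int f\,a\cdot\nabla_z\Psi\ge0 .
\end{equation}
Define the distribution
\[
m=cf-\dv_y\int_\xi^\infty bf\,d\xi',\qquad\text{so that}\qquad
\p_\xi m=\dv_z(af).
\]
If $0\le\phi\in\mathcal C_c^\infty$, then by Fubini's theorem
$\langle m,\phi\rangle$ is the left side of \eqref{in:cell} for
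$\Psi=\int_{-\infty}^\xi\phi\,d\xi'$. Hence $m$ is a nonnegative measure. If $\phi$
does not depend on $y$, then $\langle m,\phi\rangle=\int cf\phi$. So $m$ is finite
on bounded sets. It has no mass in $\{|\xi|>M\}$, since $f$ is independent of $y$
there and $\int_Yc\,dy=0$. This proves (ii).

\subsection{The inequality for $\M$}\label{ss:M}

We prove \eqref{in:M} for every nonnegative $\theta\in\mathcal C^\infty_c(Q)$,
whether or not it vanishes at $t=0$. Writing $\psi=\alpha_-+(\psi-\alpha_-)$, we
may assume that either $\psi$ is constant or $\alpha_-=0$.

For constants, insert
\[
\ue=-M+\int_{-M}^M\chi(\ue)\,d\xi,\qquad
A(y,\ue)=A(y,-M)+\int_{-M}^Mb\,\chi(\ue)\,d\xi
\]
in the weak form of \eqref{eq:scl} tested with $\theta$, use \eqref{eq:unf}, and
let $\e\to0$. The terms $-M$ and $A(y,-M)$ do not depend on $(t,x)$ and contribute
nothing to the limit. What remains is $\int\M_\theta\,dz=0$.

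Now let $\alpha_-=0$. Let $\rho_\delta\ge0$ be a standard mollifier in $z$, and set
$\psi_\delta=\psi*\rho_\delta$ and $\mu_\delta=\mu*\rho_\delta$. Since $\dv_za=0$,
we have $a\cdot\nabla_z\psi_\delta=r_\delta-\p_\xi\mu_\delta$, where
\[
r_\delta=\dv_z\big[a\psi_\delta-(a\psi)*\rho_\delta\big]
=\int_{\R^{N+1}}[a(z)-a(z')]\cdot\nabla\rho_\delta(z-z')\,\psi(z')\,dz' .
\]
The first expression tends to $0$ in the sense of distributions. The second is
locally bounded, uniformly in $\delta$, because $a$ is locally Lipschitz and
$\int|z||\nabla\rho_\delta|$ does not depend on $\delta$. Therefore
$r_\delta\rightharpoonup0$ weakly-$*$ in $L^\infty$ on bounded sets.

We take the monotone test function $\Psi=\theta\psi_\delta$ in \eqref{in:E}. Since
$\int\Fe\,\p_\xi\mu_\delta\,d\xi=\mu_\delta(y,\U\ue)\ge0$, we get
\[
\int\Fe\,\psi_\delta\,\U[D\theta]+\int\psi_\delta\,\U\big[f_0\,\theta|_{t=0}\big]
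\ge-\frac1\e\int r_\delta\,\Fe\,\U\theta .
\]
Let $\delta\to0$ with $\e$ fixed. The right side tends to $0$, and
$\psi_\delta\to\psi$ in $L^1_\loc$. Then let $\e\to0$. The left side becomes
$-\int\M_\theta\psi\,dz$, and \eqref{in:M} follows.

\subsection{The initial trace}\label{ss:trace}

Condition (iii) is a consequence of the inequality just proved. Here and in
\S\ref{ss:strong}, weak convergence is turned into strong convergence by the
identity
\begin{equation}\label{eq:ext}
|p-q|=(p-q)(1-2q)\qquad\text{for }p\in[0,1],\ q\in\{0,1\}.
\end{equation}

Set $\bar f_\tau=\frac1\tau\int_0^\tau f\,dt$, and note that $\bar f_\tau=f_0$ for
$|\xi|>M$. Let $0\le\zeta\in\mathcal C_c^\infty(\R^N)$. By smoothing in $t$,
\eqref{in:M} holds for $\theta=(1-t/\tau)^+\zeta(x)$, and it gives
$\int(\bar f_\tau-f_0)\,\zeta\psi\le C(\zeta,\psi)\,\tau$. Hence any weak-$*$
limit point $g$ of $\bar f_\tau$ as $\tau\to0$ satisfies $0\le g\le1$ and
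\[
\int(g-f_0)\,\zeta\,\psi\le0\qquad\forall\psi\in\G .
\]
Let $\kappa_\delta\ge0$ be a standard mollifier in $x$. For $x_0\in\R^N$, choose
\[
\zeta=\kappa_\delta(x_0-\cdot),\qquad\psi=1-2(f_0*_x\kappa_\delta)(x_0,\cdot).
\]
This $\psi$ belongs to $\G$ because $u_0$ is well prepared. Integrate over
$x_0\in B_R$ and let $\delta\to0$. We obtain
$\int_{B_R\times Y\times\R}(g-f_0)(1-2f_0)\le0$, so $g=f_0$ by \eqref{eq:ext}.
Thus $\bar f_\tau\rightharpoonup f_0$, and by \eqref{eq:ext} again,
\[
\frac1\tau\int_0^\tau\|f(s)-f_0\|_{L^1(B_R\times Y\times\R)}\,ds
=\int_{B_R\times Y\times\R}(\bar f_\tau-f_0)(1-2f_0)\longrightarrow0 .
\]
So every weak limit $f$ is a solution, and the first part of Theorem
\ref{thm:limit} is proved.

\section{Uniqueness and strong convergence}\label{s:uniq}

The rest of Theorem \ref{thm:limit} comes from one comparison inequality, for which
\eqref{H} is not needed. Theorem \ref{thm:cv} then follows from \eqref{eq:ext}.

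\subsection{A comparison inequality}\label{ss:comp}

Let $f,g$ be solutions with data $u_0,v_0$ and a common constant $M$. We claim
that for a.e.\ $t>0$ and all $R>0$,
\begin{equation}\label{in:comp}
\int_{B_R\times Y\times\R}f(t)\,(1-g(t))\le\int_{B_{R+Lt}\times Y}(u_0-v_0)^+ .
\end{equation}
Let $\omega_\delta=\delta^{-N-1}\omega(\cdot/\delta)$, where
$0\le\omega\in\mathcal C_c^\infty((-1,0)\times B_1)$ has unit mass. The functions
$f^\delta=f*_{t,x}\omega_\delta$ and $g^\delta=g*_{t,x}\omega_\delta$ are smooth in
$(t,x)\in Q$. At each $(t,x)$, both $-f^\delta$ and $1-g^\delta$ belong to $\G$, by
(i) and (ii). Also $Df^\delta(t,x)=\M_\theta$ for
$\theta=\omega_\delta(t-\cdot,x-\cdot)$, and similarly for $g$. Set
\[
H=\int f^\delta(1-g^\delta)\,dz,\qquad J=\int b\,f^\delta(1-g^\delta)\,dz .
\]
The integrands vanish for $|\xi|>M$, so $|J|\le LH$. By (iv),
\[
\p_tH+\dv_xJ=\int Df^\delta\,(1-g^\delta)\,dz+\int Dg^\delta\,(-f^\delta)\,dz\le0 .
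\]
The divergence theorem on $\{(s,x):0\le s\le t,\ |x|\le R+L(t-s)\}$ gives
\[
\int_{B_R}H(t,x)\,dx\le\int_{B_{R+Lt}}H(0,x)\,dx .
\]
As $\delta\to0$ along a subsequence, $f^\delta(t)\to f(t)$ in $L^1_\loc$ for a.e.\
$t$. Moreover $f^\delta(0)\to f_0$ in $L^1_\loc$ by (iii), since with
$\bar\omega_\delta=\int\omega_\delta\,dt$ we have
\[
\|f^\delta(0)-f_0*_x\bar\omega_\delta\|_{L^1(B_R\times Y\times\R)}
\le\frac C\delta\int_0^\delta\|f(s)-f_0\|_{L^1(B_{R+\delta}\times Y\times\R)}\,ds .
\]
The same holds for $g$. As $\int\chi(u_0)(1-\chi(v_0))\,d\xi=(u_0-v_0)^+$, this
proves \eqref{in:comp}.

\subsection{Rigidity and contraction}

With $g=f$, inequality \eqref{in:comp} gives $f(1-f)=0$ a.e. By (i), it follows
that $f=\chi(u)$, where $u=-M+\int_{-M}^Mf\,d\xi$. Adding \eqref{in:comp} to the
same inequality with $f$ and $g$ exchanged gives \eqref{in:contr} for a.e.\ $t$,
and hence uniqueness.

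To reach every $t$, note that $\chi(u(s+\cdot))$ is a solution with datum $u(s)$
whenever $s$ is a Lebesgue point of $t\mapsto u(t)\in L^1_\loc$. So for a.e.\
$(s,t)$,
\[
\|u(t+s)-u(t)\|_{L^1(B_R\times Y)}\le\|u(s)-u_0\|_{L^1(B_{R+Lt}\times Y)} .
\]
By (iii), the continuous maps $t\mapsto\frac1\tau\int_0^\tau u(t+s)\,ds$ therefore
converge to $u$ in $L^\infty(0,T;L^1(B_R\times Y))$, for all $T$ and $R$. Thus $u$
has a continuous representative, and \eqref{in:contr} holds for all $t$. Theorem
\ref{thm:limit} is proved.

\subsection{Proof of the convergence theorem}\label{ss:strong}

By uniqueness, the whole family $\Fe$ converges weakly-$*$ to $f=\chi(u)$. By
\eqref{eq:unf}, the integral on the left of \eqref{cv:2s} equals $\int\Fe\,\U\Phi$,
so \eqref{cv:2s} follows from (b). Next, \eqref{eq:ext} gives, for every compact
$K\subset Q$,
\[
\|\U\ue-u\|_{L^1(K\times Y)}=\int_{K\times Y\times(-M,M)}(\Fe-f)(1-2f)\longrightarrow0 .
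\]
The function $w=u*_x\varphi^\delta$ is bounded and continuous in $x$. So
$\U w\to w$ in $L^1_\loc$ by (a), while $\U\mathbf 1_K\to\mathbf 1_K$ in $L^1$ by
(b). Hence, as $\e\to0$,
\[
\Big\|\ue-w\Big(t,x,\frac x\e\Big)\Big\|_{L^1(K)}
=\int\U\mathbf 1_K\;|\U\ue-\U w|\longrightarrow\|u-u*_x\varphi^\delta\|_{L^1(K\times Y)} .
\]
The last norm tends to $0$ with $\delta$. This is \eqref{cv:strong}, and Theorem
\ref{thm:cv} is proved.

\section{A further remark on the initial data}\label{s:rem}

The same tools show that the second half of \eqref{H} only amounts to the
boundedness of $u_0$. The reason is that the maximum of two cell solutions is a
cell solution. For homogeneous fluxes, the analogous property of entropy
subsolutions is in \cite{S,Pa}.

\begin{prop}
Every well-prepared $u_0\in L^\infty(\R^N\times Y)$ lies between two cell solutions
bounded by $\|u_0\|_\infty$.
\end{prop}

\begin{proof}
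In this proof, monotone test functions depend on $z$ only. If $w$ is a cell
solution with measure $\mu$, then
$\int\chi(w)\,a\cdot\nabla_z\Psi=\int\p_\xi\Psi\,d\mu\ge0$. Conversely, by
\S\ref{ss:cell}, a bounded function $w$ is a cell solution as soon as $\chi(w)$
satisfies \eqref{in:cell}. This criterion is stable under bounded $L^1$ limits.

Let $v,w$ be cell solutions, and regularize $\psi=1-\chi(w)$ as in \S\ref{ss:M}.
Apply \eqref{in:cell} to $\chi(v)$ and to the monotone test function
$\Psi\psi_\delta$. An integration by parts shows that
$-\int\chi(v)\Psi\,\p_\xi\mu_\delta\le\int\mu_\delta\,\p_\xi\Psi$. Letting
$\delta\to0$, we find
\[
0\le\int\chi(v)(1-\chi(w))\,a\cdot\nabla_z\Psi+\int\p_\xi\Psi\,d\mu
=\int\chi(\max(v,w))\,a\cdot\nabla_z\Psi .
\]
So $\max(v,w)$ is a cell solution.

Each function $(f_0*_x\kappa_\delta)(x,\cdot)$ satisfies \eqref{in:cell}. Hence
$u_0(x,\cdot)$ is a cell solution at every Lebesgue point of
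$x\mapsto u_0(x,\cdot)\in L^1(Y)$. Choose among these profiles a sequence $(v_n)$
which is dense for the $L^1(Y)$ norm. Then $u_2=\sup_nv_n$ is a cell solution, and
$u_0\le u_2$ a.e. The substitution $v\mapsto-v$, $A(y,\xi)\mapsto-A(y,-\xi)$
preserves entropy solutions, so we may likewise take $u_1=\inf_nv_n$.
\end{proof}

\end{document}
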